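# The Dolbeault–Nazaret–Savaré distances without limits of fluxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolbeault, Nazaret and Savaré proved that the Benamou–Brenier problem with a concave mobility defines a complete, geodesic, weak\* lower semicontinuous distance on Radon measures. We give a short, self-contained proof for every action density and reference measure that they allow. The continuity equation is replaced by a scalar inequality, which passes to the limit by Fatou's lemma. We also derive their other main results, and remove the restriction $\alpha>1-2/d$ from their theorem on the heat flow.

## 1. Introduction

### 1.1 The distance

Fix $1<p<\infty$ and $q=p/(p-1)$. Measures are Radon measures on $\mathbb R^d$, possibly of infinite mass. We write $\mu(f)=\int f\,d\mu$. Weak\* convergence $\rightharpoonup$ is convergence against $C_c$.

As in [DNS], the data are a measure $\gamma\ge0$ and a convex function $\phi:(0,\infty)\times\mathbb R^d\to[0,\infty)$. We assume that $\phi(\rho,\lambda w)=|\lambda|^p\phi(\rho,w)$, and that for some $\rho_0$ we have $\phi(\rho_0,w)>0$ for all $w\neq0$. The model is
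$$\phi_{p,\alpha}(\rho,w)=\rho^{\alpha(1-p)}|w|^p,\qquad 0\le\alpha\le1 .$$

For $a,b>0$ put $F(a,b,w)=a\,\phi(b/a,w/a)$. This function is convex and positively 1-homogeneous, hence subadditive. It vanishes when $w=0$, so it is nonincreasing in $a$ and $b$. Extend it to $a,b\ge0$ as the increasing limit of $F(a+\varepsilon,b+\varepsilon,w)$ as $\varepsilon\downarrow0$.

The *action* of a measure $\mu\ge0$ and an $\mathbb R^d$-valued measure $\nu$ is
$$\Phi(\mu,\nu)=\int F\Big(\frac{d\gamma}{d\lambda},\frac{d\mu}{d\lambda},\frac{d\nu}{d\lambda}\Big)\,d\lambda ,$$
where $\lambda$ is any measure dominating all three. This is the functional of [DNS], since $F(1,\cdot,\cdot)=\phi$ and $F(0,\cdot,\cdot)$ is its recession function.

A *curve* is a weak\* continuous family $(\mu_t)$ of nonnegative measures, indexed by a compact interval. A *flux* for it is a Borel family $(\nu_t)$ with $\int|\nu_t|(B_R)\,dt<\infty$ for all $R$ and $\partial_t\mu+\operatorname{div}\nu=0$ in distributions. Products $\eta(t)f(x)$ span a dense set of test functions, so the equation is equivalent to
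$$\mu_t(f)-\mu_s(f)=\int_s^t\nu_r(\nabla f)\,dr\qquad(f\in C^1_c,\ s<t).\tag{1}$$

Let $X$ be the weak\* closed set of nonnegative measures carried by $\operatorname{supp}\gamma$. The distance $W=W_{\phi,\gamma}$ is defined by
$$W(\mu,\sigma)^p=\inf\int_0^1\Phi(\mu_t,\nu_t)\,dt,\tag{2}$$
where the infimum is over curves in $X$ from $\mu$ to $\sigma$ and their fluxes. Finite action forces $\nu\ll\gamma+\mu$, so the support condition on $\nu$ in [DNS] is automatic.

### 1.2 The main theorem

**Theorem 1** ([DNS, Theorems 5.4–5.7 and 5.17]). *$W$ is a distance on $X$ with values in $[0,\infty]$, and the following hold.*

1. *$W$-convergence implies weak\* convergence, and $W$-bounded sets are weak\* relatively compact.*
2. *$W$ is weak\* lower semicontinuous.*
3. *Each set $X[\sigma]=\{\mu:W(\mu,\sigma)<\infty\}$ is complete.*
4. *When the infimum (2) is finite, it is attained. Every minimizer has $\Phi(\mu_t,\nu_t)=W(\mu_0,\mu_1)^p$ a.e. and is a geodesic: $W(\mu_s,\mu_t)=|t-s|\,W(\mu_0,\mu_1)$.*
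5. *Let $0\le m\in L^1$. A curve in $X$ satisfies $W(\mu_s,\mu_t)\le\int_s^t m$ for all $s<t$ if and only if it has a flux with $\Phi(\mu_t,\nu_t)^{1/p}\le m(t)$ a.e.*

The introduction of [DNS] lists eight main results. Theorem 1 is their core and is proved in §§2–3. The remaining sections complete the list.

| Items in [DNS] | Proved here in |
|---|---|
| 1, 2, 3: completeness and topology | Theorem 1 |
| 4, 5, 7: semicontinuity, convexity, monotonicity, geodesics, absolutely continuous curves | Theorems 1 and 2 |
| 6: mass and moments | Theorem 3 |
| 8: heat flow | Theorem 4 |

We do not revisit the comparison inequalities of [DNS, §5.4], which are direct computations with explicit competitors.

### 1.3 Previous proofs and what is new

The proof in [DNS] takes limits of pairs $(\mu^n,\nu^n)$ as measures in space-time. It establishes equi-integrability of the fluxes, disintegrates their limit in time, and recovers convergence at each time. It then invokes the lower semicontinuity theorem for convex functionals of measures [AB]. Part 5 needs a further limit of piecewise geodesic curves.

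Lisini–Marigonda [LM] and Zinsl–Matthes [ZM] adapt this scheme to other mobilities. Other papers, from [CLSS] to the recent [GHL], quote its conclusions. Cardaliaguet–Carlier–Nazaret [CCN] obtain minimizers by Fenchel–Rockafellar duality, for $p=2$ and power mobilities on the torus. I know of no proof of the full theorem that is simpler than the original.

The proof here rests on one observation. The seminorm $\|\cdot\|_\mu$ dual to $\Phi(\mu,\cdot)^{1/p}$ is weak\* *upper* semicontinuous in $\mu$. Therefore the scalar condition
$$\Big|\frac{d}{dt}\mu_t(f)\Big|\le L\,\|\nabla f\|_{\mu_t}$$
survives pointwise limits of curves. This has three consequences.

- No sequence of fluxes is ever formed. Space-time measures, equi-integrability, disintegration and the theorem of [AB] are not needed. The required semicontinuity is proved in a few lines.
- Part 5 follows from the same upper semicontinuity, without approximating the curve.
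- The moment estimates follow by testing with one truncated weight, in place of a dyadic decomposition.

The proof of Theorem 1 uses only textbook real and convex analysis. As far as I know, the range $\alpha\le1-2/d$ in Theorem 4 is also new on $\mathbb R^d$. Bounded convex domains are treated in [CLSS].

Several ingredients have precedents. For linear mobility, the scalar form of the continuity equation appears in Gigli–Han [GH] and Ambrosio–Erbar–Savaré [AES], and a flux is recovered by duality in [AGS, Theorem 8.3.1]. Lemmas 1 and 2 are elementary cases of Rockafellar's duality for integral functionals [R]. The compactness step resembles Filippov's argument for time-optimal control [F].

## 2. The dual seminorm

For $a,b>0$ define $h$ by
$$\tfrac1q\,h(a,b,z)=\sup_w\big[z\cdot w-\tfrac1pF(a,b,w)\big].$$
In $(a,b)$, the function $h$ is nondecreasing and 1-homogeneous. It is also concave, being a partial supremum of a jointly concave function. In $z$ it is convex, even and $q$-homogeneous.

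Since $\phi(\rho_0,w)\ge c|w|^p$, we have $h(1,\rho_0,z)\le c'|z|^q$. Monotonicity and homogeneity then give a constant $C$ with
$$0\le h(a,b,z)\le C^q(a+b)|z|^q .$$

Extend $h$ to $a,b\geq0$ as the decreasing limit of $h(a+\varepsilon,b+\varepsilon,z)$. All these properties persist, and $h$ is upper semicontinuous in $(a,b)$. Moreover
$$\tfrac1pF(a,b,w)=\sup_z\big[z\cdot w-\tfrac1qh(a,b,z)\big]\qquad(a,b\ge0).\tag{3}$$
For $a,b>0$ this is biconjugation. On the boundary it follows by exchanging the suprema over $\varepsilon$ and $z$.

For $\mu\ge0$ and $z\in C_c(\mathbb R^d;\mathbb R^d)$ define the seminorm
$$\|z\|_\mu=\|z\|_{\gamma,\mu}=\Big(\int h\Big(\frac{d\gamma}{d\lambda},\frac{d\mu}{d\lambda},z\Big)d\lambda\Big)^{1/q}.$$
For $\phi_{p,\alpha}$ with $\alpha<1$, it is the norm of $L^q(\rho^\alpha\gamma)$, where $\rho\gamma$ is the absolutely continuous part of $\mu$. In general,
$$\|z\|_\mu\le C\,\|z\|_{L^q(\gamma+\mu)}.\tag{4}$$

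**Lemma 1.** *Let $g(x,y)$, $(x,y)\in\mathbb R^d\times\mathbb R^k$, be Borel in $x$, continuous in $y$ and bounded on bounded sets, with $g(x,0)=0$. Then, for every measure $\lambda\ge0$,*
$$\inf_{y\in C_c(\mathbb R^d;\mathbb R^k)}\int g(x,y(x))\,d\lambda=\int\inf_{y\in\mathbb R^k}g(x,y)\,d\lambda .$$

*Proof.* The inequality $\ge$ is clear. Let $y_1=0,y_2,\dots$ be dense in $\mathbb R^k$. The functions $g_n=1_{B_n}\min_{j\le n}g(\cdot,y_j)\le0$ decrease to $\inf_yg(\cdot,y)$. Each $g_n$ equals $g(x,y(x))$ for a simple function $y$ vanishing outside $B_n$. This $y$ is a $\lambda$-a.e. limit of uniformly bounded continuous functions supported in $B_{n+1}$. Apply dominated convergence, then monotone convergence. ∎

**Lemma 2.**

(a) *$\Phi(\mu,\nu)^{1/p}$ is the least $m\ge0$ such that $|\nu(z)|\le m\|z\|_\mu$ for all $z\in C_c$. It is $\infty$ if there is no such $m$.*

(b) *For each $z\in C_c$, the map $(\gamma,\mu)\mapsto\|z\|_{\gamma,\mu}$ is weak\* upper semicontinuous.*

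*Proof.* (a) Lemma 1 with $\lambda=\gamma+\mu+|\nu|$, together with (3), gives
$$\tfrac1p\Phi(\mu,\nu)=\sup_{z\in C_c}\big[\nu(z)-\tfrac1q\|z\|_\mu^q\big].$$
Replace $z$ by $tz$ and optimize over $t\in\mathbb R$.

(b) For $y\in\mathbb R$ and $z\in\mathbb R^d$ put
$$h^*(y,z)=\sup_{0\le s\le1}\,[h(1-s,s,z)-sy].$$
This function is finite and convex, hence continuous, and $h^*(0,0)=0$. Since $s\mapsto h(1-s,s,z)$ is concave and upper semicontinuous on $[0,1]$, it equals $\inf_y[sy+h^*(y,z)]$.

Apply Lemma 1 with $\lambda=\gamma+\mu$ and
$$g(x,y)=\frac{d\mu}{d\lambda}(x)\,y+h^*(y,z(x))-h^*(0,z(x)).$$
The result is
$$\|z\|_{\gamma,\mu}^q=\inf_{y\in C_c}\big[\mu(y)+(\gamma+\mu)\big(h^*(y,z)\big)\big].\tag{5}$$
Here $h^*(y,z)\in C_c$, so (5) is an infimum of weak\* continuous linear functions of $(\gamma,\mu)$. ∎

By (a) and (4),
$$|\nu|(B_R)\le C\,\Phi(\mu,\nu)^{1/p}\,\big((\gamma+\mu)(B_R)\big)^{1/q}.\tag{6}$$
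By (b), $t\mapsto\|z\|_{\mu_t}$ is Borel and bounded along every curve.

**Definition.** Let $0\le m\in L^1$. A curve has *speed at most $m$* if
$$|\mu_t(f)-\mu_s(f)|\le\int_s^tm(r)\,\|\nabla f\|_{\mu_r}\,dr\qquad(f\in C_c^1,\ s<t).\tag{7}$$

**Lemma 3.** *A curve has speed at most $m$ if and only if it has a flux with $\Phi(\mu_t,\nu_t)^{1/p}\le m(t)$ a.e.*

*Proof.* Such a flux gives (7), by (1) and Lemma 2(a).

Conversely, assume (7), with $m$ Borel. Fix a countable dense $\mathbb Q$-subspace $\mathcal D\subset C^1_c$. (Density always refers to approximation with supports in a common compact set.) For $t$ outside a Borel null set, the derivative $\nu_t(\nabla f):=\frac d{dt}\mu_t(f)$ exists for all $f\in\mathcal D$. It defines a $\mathbb Q$-linear functional on $\nabla\mathcal D$ that is bounded by $m(t)\|\cdot\|_{\mu_t}$.

Now adjoin, one at a time, the terms of a dense sequence in $C_c(\mathbb R^d;\mathbb R^d)$. If $\nu_t$ is already defined on the countable $\mathbb Q$-space $V$ and $z\notin V$, extend it to $V\oplus\mathbb Qz$ by
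$$\nu_t(z)=\inf_{v\in V}\big[m(t)\|z+v\|_{\mu_t}-\nu_t(v)\big].$$
This is the usual Hahn–Banach step, so it preserves the bound. It also preserves Borel dependence on $t$, because $V$ is countable.

By (4) and the Riesz representation theorem, the functionals extend to a Borel family of measures with $|\nu_t(z)|\le m(t)\|z\|_{\mu_t}$. Lemma 2(a) gives the bound on $\Phi$, and (6) gives local integrability. Identity (1) holds on $\mathcal D$, hence on $C^1_c$. ∎

## 3. Proof of Theorem 1

**Step 1: $W$ is the least speed.** Let a curve in $X$ have speed at most $m$ on $[s,t]$. For $\varepsilon>0$ put
$$L=\int_s^t(m+\varepsilon),\qquad \tau(r)=\frac1L\int_s^r(m+\varepsilon).$$
Changing variables in (7) shows that the curve $\hat\mu_{\tau(r)}=\mu_r$ has speed at most $L$ on $[0,1]$. By Lemma 3, $W(\mu_s,\mu_t)\le L$. Letting $\varepsilon\downarrow0$ gives
$$W(\mu_s,\mu_t)\le\int_s^tm .\tag{8}$$
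Conversely, a competitor in (2) with finite action has speed at most $m=\Phi^{1/p}$, and $\int_0^1m\le(\int_0^1\Phi)^{1/p}$. Reparametrizing it in the same way, we obtain
$$W(\mu,\sigma)=\inf\{L\ge0:\text{ a curve in $X$ of speed at most $L$ on $[0,1]$ joins $\mu$ to $\sigma$}\}.\tag{9}$$
Constant curves give $W(\mu,\mu)=0$, and time reversal gives symmetry. Concatenation and (8) give the triangle inequality.

**Step 2: local mass.** Let a curve have constant speed bound $L$, and let $0\le u\in C^1_c$. Put $y(t)=(\gamma+\mu_t)(u^p)$. Since $(p-1)q=p$, inequalities (4) and (7) give
$$|y'|\le pCL\|\nabla u\|_\infty\,y^{1/q}.$$
Thus $y^{1/p}$ is Lipschitz with constant $CL\|\nabla u\|_\infty$. By (9),
$$\big|\,\|u\|_{L^p(\gamma+\mu)}-\|u\|_{L^p(\gamma+\sigma)}\big|\le C\|\nabla u\|_\infty\,W(\mu,\sigma).\tag{10}$$
So $W$-bounded sets have uniformly bounded mass on each ball, and are weak\* relatively compact. The functions $u^p$ are dense among the nonnegative functions in $C_c$. Hence (10) also shows that $W$ separates points and that $W$-convergence implies weak\* convergence. This proves part 1.

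**Step 3: limits of curves.** Let $\mu^n$ be curves in $X$ on $[0,1]$, of speed at most $L_n\to L<\infty$, with weak\* convergent endpoints. By Step 2, $\sup_{n,t}\mu^n_t(B_R)<\infty$ for each $R$. By (4) and (7), the functions $t\mapsto\mu_t^n(f)$ are then equi-Lipschitz for each $f\in C^1_c$.

Arzelà–Ascoli and a diagonal argument over $\mathcal D$ give a subsequence and a curve $(\mu_t)$ in $X$ with $\mu^n_t\rightharpoonup\mu_t$ for every $t$. By Fatou's lemma for uniformly bounded functions, and then Lemma 2(b),
$$|\mu_t(f)-\mu_s(f)|\le L\int_s^t\limsup_n\|\nabla f\|_{\mu^n_r}\,dr\le L\int_s^t\|\nabla f\|_{\mu_r}\,dr .$$
So the limit has speed at most $L$. In view of (9), this proves part 2. It also shows that the infimum (9) is attained when finite.

**Step 4: completeness and geodesics.** By part 1, a Cauchy sequence $(\mu_n)$ has a subsequence $\mu_{n_k}\rightharpoonup\mu$. By part 2,
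$$W(\mu_n,\mu)\le\liminf_kW(\mu_n,\mu_{n_k}),$$
and the right side tends to $0$ as $n\to\infty$. This proves part 3.

A curve attaining (9), with the flux from Lemma 3, attains (2). For any minimizer of (2), inequality (8) gives
$$W(\mu_0,\mu_1)\le\int_0^1\Phi^{1/p}\,dt\le\Big(\int_0^1\Phi\,dt\Big)^{1/p}=W(\mu_0,\mu_1).$$
So $\Phi$ is a.e. constant, and (8) gives $W(\mu_s,\mu_t)\le|t-s|\,W(\mu_0,\mu_1)$. The triangle inequality forces equality. This proves part 4.

**Step 5: absolutely continuous curves.** The "if" in part 5 is Lemma 3 combined with (8).

Conversely, suppose $W(\mu_s,\mu_t)\le\int_s^tm$ for all $s<t$, and fix $f\in C^1_c$. Applying (7) along a minimizer from $\mu_s$ to $\mu_t$ gives
$$|\mu_t(f)-\mu_s(f)|\le W(\mu_s,\mu_t)\,\sup\big\{\|\nabla f\|_\sigma:\ W(\sigma,\mu_t)\le W(\mu_s,\mu_t)\big\}.$$
By (4) and (10), the supremum is bounded uniformly in $s,t$. Hence $t\mapsto\mu_t(f)$ is absolutely continuous. By part 1 and Lemma 2(b), the upper limit of the supremum as $s\to t$ is at most $\|\nabla f\|_{\mu_t}$. Therefore
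$$\Big|\frac d{dt}\mu_t(f)\Big|\le m(t)\|\nabla f\|_{\mu_t}\quad\text{a.e.}$$
So the curve has speed at most $m$, and Lemma 3 supplies the flux. ∎

## 4. Structural properties

Uniqueness requires some strict convexity. The hypothesis in [DNS, Theorem 5.11] is that $\phi$ is strictly convex and that the mobility is *sublinear*: $h(0,1,\cdot)=0$. Since $\phi(\rho,0)\equiv0$, strict convexity cannot be meant literally. We use the following condition.

> **(S)** For every $a\ge0$, the midpoint convexity inequality for $F(a,\cdot,\cdot)$ is strict at any two points $(b,w),(b',w')$ of its domain with $w\ne w'$.

Sublinearity makes (S) vacuous at $a=0$.

Condition (S) holds for $\phi_{p,\alpha}$ with $0\le\alpha<1$. If $b=b'$ or $\alpha=0$, use the strict convexity of $|w|^p$. If $w+w'=0$, the midpoint value is zero. Otherwise use the strict concavity of $\rho^\alpha$, since the convex function $(\ell,w)\mapsto\ell^{1-p}|w|^p$ is strictly decreasing in $\ell$ when $w\neq0$.

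We also recall [AGS, Theorem 1.1.2]. An absolutely continuous curve has a metric derivative $|\mu'|$ a.e., and this is the least $m\in L^1$ with $W(\mu_s,\mu_t)\le\int_s^tm$ for all $s<t$.

**Theorem 2.**

(a) *$W^p$ is jointly convex, and $W(\mu+\mu',\sigma+\sigma')\le W(\mu,\sigma)+W(\mu',\sigma')$. Moreover, $W_{\phi,\gamma}$ is nondecreasing in $\phi$ and nonincreasing in $\gamma$.*

(b) *Let $\phi_n\uparrow\phi$ be action densities as in §1.1, and let $\gamma_n\rightharpoonup\gamma$, $\mu_n\rightharpoonup\mu$, $\sigma_n\rightharpoonup\sigma$. Then*
$$W_{\phi,\gamma}(\mu,\sigma)\le\liminf_n W_{\phi_n,\gamma_n}(\mu_n,\sigma_n),$$
*provided one of the following holds:*

- *every limit point of a sequence $x_n\in\operatorname{supp}\gamma_n$ lies in $\operatorname{supp}\gamma$;*
- *$h(0,1,\cdot)=0$ and $\mu\in X$.*

(c) *Let $0\le k\in C_c^\infty$ have integral one, and put $k_\varepsilon=\varepsilon^{-d}k(\cdot/\varepsilon)$. Then $W_{\phi,\gamma*k_\varepsilon}(\mu*k_\varepsilon,\sigma*k_\varepsilon)$ is at most $W_{\phi,\gamma}(\mu,\sigma)$, and converges to it as $\varepsilon\downarrow0$.*

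(d) *Under (S), minimizers and geodesics with given endpoints are unique.*

(e) *An absolutely continuous curve has a flux with $\Phi(\mu_t,\nu_t)=|\mu'|^p(t)$ a.e. This flux is unique if (S) holds for $b=b'$. For every flux $\nu$ of the curve,*
$$|\mu'|^p(t)=\min\{\Phi(\mu_t,\tilde\nu):\operatorname{div}\tilde\nu=\operatorname{div}\nu_t\}\quad\text{a.e.}$$

The strict convexity in (e) is also used in [DNS, §5.3]. The proviso in (b) is absent from [DNS, Theorem 5.6], but some proviso is necessary. Take $d=1$, $\phi=|w|^2/\rho$, $\gamma=\delta_0+\delta_1$ and $\gamma_n=\gamma+n^{-1}dx$. The curve $\delta_t$ gives $W_{\phi,\gamma_n}(\delta_0,\delta_1)\le1$. However, $W_{\phi,\gamma}(\delta_0,\delta_1)=\infty$: use (7) with $f=0$ near $0$ and $f=1$ near $1$.

*Proof.* (a) Convexity follows by averaging competitors, because $F$ is convex. The seminorm is nondecreasing in $\mu$, so speed bounds add when curves are added. It is also nondecreasing in $\gamma$ and nonincreasing in $\phi$. Now use (9).

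(b) A speed bound for $(\phi_n,\gamma_n)$ is also one for $(\phi_j,\gamma_n)$ when $j\le n$. Since Lemma 2(b) allows $\gamma$ to vary, Step 3 applies. If the lower limit $L$ is finite, it yields a curve from $\mu$ to $\sigma$ of speed at most $L$ for every $(\phi_j,\gamma)$.

For $a,b>0$, Dini's theorem on the sphere $|w|=1$ gives $h_j\downarrow h$. Exchanging two infima extends this to the boundary. By dominated convergence, the curve has speed at most $L$ for $(\phi,\gamma)$.

Under the first proviso the curve clearly lies in $X$. Under the second, $\|\nabla f\|_{\mu_t}=0$ whenever $f$ is supported off $\operatorname{supp}\gamma$. Then $\mu_t(f)=\mu(f)=0$, so again the curve lies in $X$.

(c) For $z\in C_c$ we have
$$\Big\|\int z(\cdot+\xi)k(\xi)\,d\xi\Big\|_{\gamma,\mu}^q\le\int\|z(\cdot+\xi)\|^q_{\gamma,\mu}\,k(\xi)\,d\xi\le\|z\|^q_{\gamma*k,\,\mu*k}.$$
The first inequality is Jensen's. The second follows by translating each competitor $y$ in (5) and averaging. So convolution preserves (7), which proves the bound. The convergence follows from the first case of (b).

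(d) The average of two minimizers is a competitor. So (S) forces their fluxes to agree a.e., and by (1) their curves agree. Every geodesic comes from a minimizer, by part 5 of Theorem 1.

(e) Existence follows from part 5 and the minimality of $|\mu'|$. Uniqueness follows by averaging two such fluxes.

Given any flux, let $n(t)$ be the least constant with $|\nu_t(\nabla f)|\le n(t)\|\nabla f\|_{\mu_t}$ for all $f\in\mathcal D$, equivalently for all $f\in C^1_c$. By Hahn–Banach and Lemma 2(a), $n(t)^p$ is the stated minimum. By (1), $n$ is the least $m$ in (7). By Lemma 3 and part 5, this is $|\mu'|$. ∎

## 5. Mass and moments

Put $\langle x\rangle=(1+|x|^2)^{1/2}$ and $M_r(\mu)=\int\langle x\rangle^r\,d\mu$. We treat two cases together.

- **General case:** $\phi$ is arbitrary, $\kappa=q$ and $r\le p$.
- **Homogeneous case:** $\phi(\rho,w)=\rho^{\alpha(1-p)}\phi(1,w)$ with $0\le\alpha<1$, $\kappa=q/(1-\alpha)$ and $r\in\mathbb R$. Put $\theta=(1-\alpha)p+\alpha$.

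For $\alpha=1$, $W$ depends on $\gamma$ only through its support. One may then assume $M_p(\gamma)<\infty$ and use the general case.

**Theorem 3.** *Suppose $M_r(\gamma)<\infty$ and $\delta\le p(r+\kappa)/(p+\kappa)$. There is a constant $c$ such that, whenever $W(\mu,\sigma)<\infty$, we have in the two cases respectively*
$$\big(M_r(\gamma)+M_\delta(\mu)\big)^{1/p}\le\big(M_r(\gamma)+M_\delta(\sigma)\big)^{1/p}+c\,W(\mu,\sigma),$$
$$M_\delta(\mu)^{\theta/p}\le M_\delta(\sigma)^{\theta/p}+c\,M_r(\gamma)^{1/\kappa}\,W(\mu,\sigma).$$
*If $M_{-\kappa}(\gamma)<\infty$ and $\sigma$ has finite mass, then every $\mu\in X[\sigma]$ has the same mass.*

The bound on $\delta$ equals $1+r/q$ in the first case and $p/\theta+(1-1/\theta)r$ in the second, as in [DNS, Theorem 5.9].

*Proof.* Let $\chi$ be a smooth, radially nonincreasing cutoff, equal to $1$ on $B_1$ and to $0$ outside $B_2$. For $R\ge1$ put $u=\langle x\rangle^{\delta/p}\chi(x/R)$. Then $|\nabla u|\le c\langle x\rangle^{\delta/p-1}$ uniformly in $R$. The condition on $\delta$ gives
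$$\Gamma:=\int u^p|\nabla u|^\kappa\,d\gamma\le c\,M_r(\gamma).$$
Let $y(t)=\mu_t(u^p)$ along a geodesic from $\sigma$ to $\mu$, and let $L=W(\mu,\sigma)$. Inequality (7) gives, in the two cases respectively,
$$|y'|\le cL\big(\Gamma+\|\nabla u\|_\infty^q\,y\big)^{1/q},\qquad |y'|\le cL\,\Gamma^{1/\kappa}y^{\alpha/q}.\tag{11}$$
The first bound uses (4). The second uses $h(a,b,z)\le c\,a^{1-\alpha}b^\alpha|z|^q$ and Hölder's inequality.

In the general case $\delta\le p$, so $\|\nabla u\|_\infty\le c$. In the homogeneous case $1-\alpha/q=\theta/p$. Integrate (11) and let $R\uparrow\infty$ to obtain the two estimates.

For the last claim take $r=-\kappa$ and $\delta=0$. The estimates just proved bound $y$ uniformly in $t$ and $R$. As $R\to\infty$, both $\|\nabla u\|_\infty$ and $\Gamma\le c\int_{|x|\ge R}\langle x\rangle^{-\kappa}d\gamma$ tend to zero. By (11), $y(1)-y(0)\to0$. ∎

In particular, if $M_\delta(\sigma)<\infty$, then $M_\delta$ is finite and $W$-continuous on $X[\sigma]$.

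Let $\sigma$ be a probability measure and suppose $M_{-\kappa}(\gamma)<\infty$; the latter is automatic if $\delta\ge0$. Then $X[\sigma]$ consists of probability measures, so $W$-convergence in it implies narrow convergence. If also $\delta\ge1$ and $M_\delta(\sigma)<\infty$, it implies convergence in the Wasserstein distance $W_\delta$. Indeed, narrow convergence together with convergence of $M_\delta$ is equivalent to $W_\delta$-convergence [AGS, Lemma 5.1.7 and Proposition 7.1.5].

## 6. The heat flow

Let $\gamma$ be Lebesgue measure and $\phi=\phi_{2,\alpha}$, with any $0<\alpha<1$. Put
$$\psi(\rho)=\frac{\rho^{2-\alpha}}{(2-\alpha)(1-\alpha)},\qquad\Psi(\rho\,dx)=\int\psi(\rho)\,dx ,$$
and set $\Psi=\infty$ on measures that are not absolutely continuous. By weak compactness in $L^{2-\alpha}$, $\Psi$ is weak\* lower semicontinuous.

Call $\mu\ge0$ *tempered* if $M_\delta(\mu)<\infty$ for some $\delta\in\mathbb R$. Finite measures are tempered, and so are measures with $\Psi<\infty$. For tempered $\mu$ let $S_t\mu=\mu*g_t$, where $g_t$ is the heat kernel. Jensen's inequality gives $\Psi(S_t\mu)\le\Psi(\mu)$.

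**Theorem 4.** *For all tempered $\mu,\sigma$ and all $t>0$,*
$$\tfrac12W(S_t\mu,\sigma)^2+t\,\Psi(S_t\mu)\le\tfrac12W(\mu,\sigma)^2+t\,\Psi(\sigma).\tag{12}$$
*Consequently, if $\Psi(\sigma)<\infty$, then at every $t\ge0$ where the distance is finite,*
$$\frac12\frac{d^+}{dt}W(S_t\mu,\sigma)^2+\Psi(S_t\mu)\le\Psi(\sigma).\tag{13}$$
*The functional $\Psi$ is convex along geodesics. If $0\le t_0<t_1$ and $\Psi(S_{t_0}\mu)<\infty$, then*
$$\Psi(S_{t_1}\mu)+\int_{t_0}^{t_1}\!\!\int\frac{|\nabla S_r\mu|^2}{(S_r\mu)^\alpha}\,dx\,dr=\Psi(S_{t_0}\mu).\tag{14}$$

For a finite measure $\mu$ and $t_0>0$, the last hypothesis holds because $S_{t_0}\mu\in L^1\cap L^\infty$.

*Proof.* As in [DNS], we use the deformation of Daneri and Savaré [DS]. An exponential weight will justify the integration by parts without any conservation of mass.

To prove (12), assume that $L=W(\mu,\sigma)$ and $\Psi(\sigma)$ are finite. Let $(\sigma_s,\nu_s)$ be a minimizer from $\sigma$ to $\mu$. After changing $\nu_s$ on a null set, $\Phi(\sigma_s,\nu_s)\le L^2$ for all $s$. By Theorem 3 with $r=-d-1$, and by (6), the masses $\sigma_s(B_R)$ and $|\nu_s|(B_R)$ grow at most polynomially in $R$, uniformly in $s$.

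Fix $\varepsilon>0$ and set
$$u_s=\sigma_s*g_{\varepsilon+st},\qquad v_s=\nu_s*g_{\varepsilon+st},\qquad w_s=v_s-t\nabla u_s .$$
These functions and their $x$-derivatives have polynomial growth, uniformly in $s$, and $\partial_su+\operatorname{div}w=0$. Either $u_s>0$ everywhere, or $\sigma_s=0$. In the latter case $\nu_s=0$, and all integrands below are read as zero.

Jensen's inequality and the monotonicity of $\phi$ in $\rho$ give $\int u_s^{-\alpha}|v_s|^2dx\le L^2$. By Cauchy–Schwarz, $|\nabla u_s|^2\le u_s\,\big(\sigma_s*(|\nabla g|^2/g)\big)$ with $g=g_{\varepsilon+st}$. So $u_s^{-\alpha}|\nabla u_s|^2$ has polynomial growth too.

For $\eta>0$ let $\omega=e^{-\eta\langle x\rangle}$, so that $|\nabla\omega|\le\eta\omega$. Define
$$E(s)=\int\psi(u_s)\,\omega\,dx,\qquad A(s)=\int u_s^{-\alpha}|w_s|^2\,\omega\,dx .$$
The bounds above show that $A$ is bounded and $E$ is Lipschitz. They also permit integration by parts in $E'=-\int\psi'(u_s)(\operatorname{div}w_s)\,\omega\,dx$. Since $\psi''(u)=u^{-\alpha}$ and $\psi'(u)|w|\le c\,(\psi(u)+u^{-\alpha}|w|^2)$, we get
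$$\Big|E'-\int u^{-\alpha}\,\nabla u\cdot w\;\omega\,dx\Big|\le c\eta\,(A+E).\tag{15}$$

Now $|w|^2+2t\nabla u\cdot w=|v|^2-t^2|\nabla u|^2\le|v|^2$. Together with (15), this gives
$$(1-2tc\eta)A+2t\,(E'-c\eta E)\le L^2 .$$
Multiply by $e^{-c\eta s}$, integrate over $[0,1]$, and let $\eta\downarrow0$. Monotone convergence yields
$$\int_0^1\!\!\int u^{-\alpha}|w|^2\,dx\,ds+2t\,\Psi(S_{\varepsilon+t}\mu)\le L^2+2t\,\Psi(S_\varepsilon\sigma).\tag{16}$$
The first term is at least $W(S_\varepsilon\sigma,S_{\varepsilon+t}\mu)^2$, and $\Psi(S_\varepsilon\sigma)\le\Psi(\sigma)$. Let $\varepsilon\downarrow0$ and use the lower semicontinuity of $W$ and $\Psi$. This proves (12). The semigroup property and the lower semicontinuity of $\Psi$ then give (13).

For (14) with $t_0>0$, run the same computation with $\sigma_s\equiv\mu$, $\nu_s=0$, $\varepsilon=t_0$ and $t=t_1-t_0$. Then $w=-t\nabla u$, and (15) reads $|E'+A/t|\le c\eta(A+E)$. Both $E$ and $\int_0^1A$ are bounded independently of $\eta$, by Jensen's inequality and (16). Integrate in $s$ and let $\eta\downarrow0$. The case $t_0=0$ follows because $\Psi(S_\varepsilon\mu)\to\Psi(\mu)$ as $\varepsilon\downarrow0$.

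Finally we deduce convexity, as in [DS]. Let $(\mu_s)$ be a geodesic of length $L$ whose endpoints have finite $\Psi$. Each $\mu_s$ is tempered, by Theorem 3. Apply (12) to the pairs $(\mu_s,\mu_0)$ and $(\mu_s,\mu_1)$, and add with weights $1-s$ and $s$. The distance terms on the right sum to $\frac12s(1-s)L^2$. Those on the left sum to at least this, by the triangle inequality and
$$(1-s)a^2+sb^2\ge s(1-s)(a+b)^2 .$$
Hence $\Psi(S_t\mu_s)\le(1-s)\Psi(\mu_0)+s\Psi(\mu_1)$. Let $t\downarrow0$. ∎

## References

- **[AB]** L. Ambrosio, G. Buttazzo, *Weak lower semicontinuous envelope of functionals defined on a space of measures*, Ann. Mat. Pura Appl. 150 (1988).
- **[AES]** L. Ambrosio, M. Erbar, G. Savaré, *Optimal transport, Cheeger energies and contractivity of dynamic transport distances in extended spaces*, arXiv:1506.05932.
- **[AGS]** L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, Birkhäuser, 2005.
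- **[CCN]** P. Cardaliaguet, G. Carlier, B. Nazaret, *Geodesics for a class of distances in the space of probability measures*, arXiv:1204.2517.
- **[CLSS]** J. A. Carrillo, S. Lisini, G. Savaré, D. Slepčev, *Nonlinear mobility continuity equations and generalized displacement convexity*, arXiv:0901.3978.
- **[DNS]** J. Dolbeault, B. Nazaret, G. Savaré, *A new class of transport distances between measures*, Calc. Var. Partial Differential Equations 34 (2009). Statements and numbering refer to arXiv:0803.1235.
- **[DS]** S. Daneri, G. Savaré, *Eulerian calculus for the displacement convexity in the Wasserstein distance*, SIAM J. Math. Anal. 40 (2008), 1104–1122.
- **[F]** A. F. Filippov, *On certain questions in the theory of optimal control*, J. SIAM Control Ser. A 1 (1962).
- **[GH]** N. Gigli, B.-X. Han, *The continuity equation on metric measure spaces*, arXiv:1406.6350.
- **[GHL]** M. I. Gau, K. Hopf, M. Liero, *Dissipative solutions for viscoelastic phase separation with degenerate mobility: a dynamic transport approach*, arXiv:2610.11034.
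- **[LM]** S. Lisini, A. Marigonda, *On a class of modified Wasserstein distances induced by concave mobility functions defined on bounded intervals*, arXiv:0909.2512.
- **[R]** R. T. Rockafellar, *Integrals which are convex functionals, II*, Pacific J. Math. 39 (1971).
- **[ZM]** J. Zinsl, D. Matthes, *Transport distances and geodesic convexity for systems of degenerate diffusion equations*, arXiv:1409.6520.
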